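\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The path-difference metric on phylogenetic trees:\\
exact diameter and extremal pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The path-difference distance between two phylogenetic trees is the Euclidean
distance between their vectors of leaf-to-leaf path lengths. We determine its
diameter. For any two trees on $n\geq4$ leaves, the squared distance is at most
\[
 \frac{n^2(n^2-1)}{12}-2n(n-2),
\]
and for $n\geq5$ equality holds exactly when one tree is a caterpillar and the
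other is the star. When both trees are required to be binary, the largest
squared distance is
\[
 \frac{n^4}{12}-\frac23n^3\log_2n+O(n^3).
\]
For large $n$, every extremal binary pair consists of a caterpillar and a tree
of logarithmic mean path length. The expansion also holds for rooted binary
trees. The proofs rest on the Hoeffding decomposition of the inner product of
two path-length vectors. Its degenerate component is a sum of squares, and its
signed first-order component can be controlled one split at a time. An entropy
inequality supplies the logarithmic term.
\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} Primary 05C05, 05C35;
secondary 92D15.

\section{Introduction and main results}

Different genes, and different reconstruction methods, often yield different
trees for the same species. Their disagreement is usually reported as the value
of a tree metric. Such a value is hard to interpret, or to compare between data
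sets of different sizes, unless the largest possible value is known. One of the
oldest tree metrics compares the numbers of edges that separate each pair of
species. It goes back to \citet{Farris} and \citet{WC}, and it can be computed
in time $O(n\log n)$ \citep{BS}.

A \emph{phylogenetic tree} on $[n]=\{1,\ldots,n\}$ is an unrooted tree with leaf
set $[n]$ and no vertex of degree two. It is \emph{binary} if all internal
vertices have degree three. The \emph{star} has a single internal vertex, and a
\emph{caterpillar} is a binary tree whose internal vertices form a path. Let
$d_T(i,j)$ be the number of edges between the leaves $i$ and $j$, and put
\begin{equation}\label{eq:def}
 \Delta(T,T')=\sum_{i<j}\{d_T(i,j)-d_{T'}(i,j)\}^2.
\end{equation}
The \emph{path-difference distance} is $\Delta(T,T')^{1/2}$.

\citet{SP} studied the distribution of this metric and computed the mean of
$\Delta$ for two uniformly random binary trees, which has order $n^3$.
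\citet{MR} obtained the corresponding mean for rooted trees. Neither paper
determines the maximum, and we know of no later determination. Its order of
magnitude, $n^4$, is evident; related estimates for tree metrics built from path
lengths appear in \citet{Cardona} and \citet{Liebscher}. For the quartet
distance, the corresponding asymptotic question was the conjecture of
\citet{BanDress}, recently proved by \citet{Pachter} and by \citet{GH}. There a
random relabelling is asymptotically extremal. The path-difference metric
behaves differently, since its maximum is of larger order than its mean.

The difficulty is that both trees can have long paths. The squared norms of two
path-length vectors can add up to twice the value that we prove to be the
maximum. Moreover, a suitable labelling makes the two vectors negatively
correlated, by placing the central leaves of one tree at the ends of the other.
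One must therefore show that the inner product always cancels a sufficient part
of the two norms, for every labelling and every pair of shapes.

We do this by separating the inner product into its Hoeffding components
\citep{Hoeffding}. The degenerate component is a multiple of the squared
distance covariance of \citet{SRB}, which is nonnegative for tree metrics
because they have negative type \citep{Lyons}. Pair-kernel projections, together
with expansions in squared determinants of $2\times2$ tables, are used by
\citet{BD} to bound their sign covariance. Squared covariances of splits are
also central in \citet{GH}. In the present problem the first-order component has
no fixed sign. The new step is a comparison inequality,
Proposition~\ref{prop:comparison}, that charges this component and the whole
norm of one tree to the individual splits of that tree.

\medskip
\noindent\emph{Normalisation.}
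All results are stated for the squared distance \eqref{eq:def}, summed over
unordered pairs. Implied constants are absolute, and $n\geq4$ throughout.

\subsection{Split components and decomposition}

Root $T$ at a \emph{centroid}, that is, at an internal vertex whose removal
leaves at most $n/2$ leaves in each component. For an internal edge $e$, let the
\emph{clade} $S_e$ be the set of leaves that $e$ separates from the root, and
write $s_e=|S_e|$. Thus $2\leq s_e\leq n/2$. Distinct edges have distinct
clades, and any two clades are nested or disjoint.

Let $x(i,j)$ be the number of internal edges between $i$ and $j$. Then
$x(i,i)=0$, and $x(i,j)=d_T(i,j)-2$ for $i\neq j$. With sums over internal
edges, define
\[
 U=\sum_es_e,\qquad Z=\sum_es_e^2,\qquad
 W=\sum_{i<j}x(i,j)=nU-Z,\qquad Q=\sum_{i<j}x(i,j)^2 .
\]
The row sums $r_i=\sum_jx(i,j)$ add up to $2W$. Each edge contributes $s_e$ or
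$n-s_e$ to $r_i$, so
\begin{equation}\label{eq:rows}
 U\leq r_i\leq n^2\qquad(i\in[n]).
\end{equation}
For $S\subseteq[n]$, put
\[
 r(S)=\sum_{i\in S}r_i,\qquad c_T(S)=\sum_{i\in S,\ j\notin S}x(i,j).
\]
Primes denote the same quantities for a second tree $T'$. In this notation,
\begin{equation}\label{eq:expand}
 \Delta(T,T')=Q+Q'-2\sum_{i<j}x(i,j)x'(i,j)=Q+Q'-2\sum_fc_T(S'_f),
\end{equation}
where $f$ runs over the internal edges of $T'$.

The first-order and degenerate cross-components are
\[
 A=\frac1n\sum_i\Bigl(r_i-\frac{2W}n\Bigr)\Bigl(r'_i-\frac{2W'}n\Bigr),
 \qquad
 B=2\sum_{e,f}\Bigl(|S_e\cap S'_f|-\frac{s_es'_f}n\Bigr)^2 .
\]
Subsection~\ref{subsec:projection} shows that
\begin{equation}\label{eq:decomposition}
 \boxed{\qquad
 \sum_{i<j}x(i,j)x'(i,j)=\frac{2WW'}{n^2}+A+B,\qquad B\geq0.
 \qquad}
\end{equation}

\smallskip
\noindent\emph{A five-leaf example.}
Let $T$ have clades $\{1,2\}$ and $\{4,5\}$, and let $T'$ have clades $\{1,4\}$
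and $\{3,5\}$. Then $W=W'=12$ and $Q=Q'=20$. The three terms in
\eqref{eq:decomposition} are $288/25$, $-1/25$ and $38/25$, with sum $13$. Thus
$A$ can be negative. Here $\Delta(T,T')=14$, whereas either tree is at squared
distance $20$ from the star.

\subsection{Main results}

Put
\[
 Q_n=\frac{n^2(n^2-1)}{12}-2n(n-2).
\]

\begin{theorem}\label{thm:exact}
For all phylogenetic trees $T,T'$ on $[n]$,
\[
 \boxed{\qquad \Delta(T,T')\leq Q_n.\qquad}
\]
Equality holds when one tree is a caterpillar and the other is the star. For
$n\geq5$ it holds in no other case.
\end{theorem}

The star is not binary. Replacing it by a binary tree forces a loss, whose
leading term is given by the next result. Let $M_n$ be the maximum of $\Delta$
over pairs of binary trees on $[n]$.

\begin{theorem}[Binary trees]\label{thm:binary}
As $n\to\infty$:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt]
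\item The maximum satisfies
\[
 \boxed{\qquad M_n=\frac{n^4}{12}-\frac23n^3\log_2n+O(n^3).\qquad}
\]
Equivalently, the diameter is $n^2/\sqrt{12}-(2/\sqrt3)\,n\log_2n+O(n)$.
\item For all sufficiently large $n$, every pair attaining $M_n$ consists of a
caterpillar and a tree whose mean leaf-to-leaf path length is $O(\log n)$.
\end{enumerate}
\end{theorem}

An exact formula for $M_n$ is not claimed.

\subsection{Projection structure and proof of the decomposition}
\label{subsec:projection}

We need \eqref{eq:decomposition} in a form that treats each split of the second
tree separately.

\begin{lemma}[one-split projection identity]\label{lem:projection}
For every $S\subseteq[n]$ with $s=|S|$,
\begin{equation}\label{eq:one-split}
 c_T(S)=\Bigl(1-\frac{2s}n\Bigr)r(S)+\frac{2s^2W}{n^2}
 +2\sum_e\Bigl(|S\cap S_e|-\frac{ss_e}n\Bigr)^2 .
\end{equation}
In particular, if $s\leq n/2$, then
\begin{equation}\label{eq:cut-lower}
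 c_T(S)\geq\Bigl(1-\frac{2s}n\Bigr)r(S)
 \qquad\text{and}\qquad
 c_T(S)\geq sU-\frac{2s^2Z}{n^2}.
\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:one-split} are sums over the internal edges of $T$. Fix
an edge $e$, and put $a=s_e$ and $t=|S\cap S_e|$. Its contribution to the left
side is
\[
 t(n-s-a+t)+(s-t)(a-t)=tn-2ta+sa-2ts+2t^2.
\]
It contributes $tn-2ta+sa$ to $r(S)$ and $a(n-a)$ to $W$. Its contribution to
the right side is therefore
\[
 \Bigl(1-\frac{2s}n\Bigr)(tn-2ta+sa)+\frac{2s^2a(n-a)}{n^2}
 +2\Bigl(t-\frac{sa}n\Bigr)^2,
\]
which expands to the same expression.

The first inequality in \eqref{eq:cut-lower} follows by dropping two nonnegative
terms. For the second, drop only the sum of squares, and use $r(S)\geq sU$ and
$W=nU-Z$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:decomposition}]
Sum \eqref{eq:one-split} over the clades of $T'$. The squares add up to $B$.
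Since $\sum_ir_ir'_i=\sum_f\{(n-2s'_f)r(S'_f)+2Ws'_f\}$, the remaining terms add
up to
\[
 \frac1n\sum_ir_ir'_i-\frac{2WU'}n+\frac{2WZ'}{n^2}
 =\frac1n\sum_ir_ir'_i-\frac{2WW'}{n^2}
 =A+\frac{2WW'}{n^2}.\qedhere
\]
\end{proof}

\medskip
\noindent\emph{Proof strategy.}
Section~\ref{sec:single} gives two upper bounds for $Q$. One is attained by the
caterpillar, and the other is suited to a split-by-split comparison with
\eqref{eq:cut-lower}. Section~\ref{sec:pairs} makes that comparison. If the
larger of $U$ and $U'$ exceeds a threshold of about $2n^2/9$, every split of the
other tree strictly lowers the resulting bound on $\Delta$. Below the threshold,
$\Delta$ is too small to be extremal. Section~\ref{sec:binary} measures the
total loss when the second tree is binary.

\section{Laminar counting and the single-tree bounds}\label{sec:single}

A family of sets is \emph{laminar} if any two of its members are nested or
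disjoint. Write $Z_n$ and $W_n$ for the values of $Z$ and $W$ at a caterpillar.
Its clade sizes are $\min(k,n-k)$ for $2\leq k\leq n-2$, so
\begin{equation}\label{eq:caterpillar}
 W_n=\frac{n^3-n}6-2(n-1),\qquad
 Z_n=\begin{cases}(n^3+2n)/12-2,&n\text{ even},\\
                  (n^3-n)/12-2,&n\text{ odd}.\end{cases}
\end{equation}
For integers $2\leq s\leq n/2$, define
\[
 b(s)=(n-2s)\Bigl(s-\frac2s\Bigr)\geq0.
\]

\begin{proposition}[single-tree bounds]\label{prop:single}
Every phylogenetic tree on $[n]$, with $m$ internal edges, satisfies:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt]
\item $Z\leq Z_n$ and $W\leq W_n$;
\item $Q\leq nW/2-nm$;
\item $Q\leq Q_n$, with equality exactly for caterpillars;
\item $Q\leq U^2+\sum_es_eb(s_e)$.
\end{enumerate}
\end{proposition}

The extremality of the caterpillar for $W$ is known; see \citet{SWW}. All four
bounds follow from one counting lemma.

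\begin{lemma}[laminar counting]\label{lem:laminar}
Let $2\leq k\leq s$. A laminar family of subsets of an $s$-element set has at
most $s-k+1$ members of size at least $k$. The sizes of its proper members of
size at least two add up to at most $s(s-1)/2-1$.
\end{lemma}

\begin{proof}
We may assume that the whole set is a member, and we use induction on $s$. Let
$C_1,\ldots,C_t$ be the maximal proper members of size at least $k$. They are
disjoint, and the number to be bounded is at most $1+\sum_i(|C_i|-k+1)$. This is
at most $s-k+1$ in each case: for $t=0$ because $k\leq s$, for $t=1$ because
$|C_1|\leq s-1$, and for $t\geq2$ because $k\geq2$.

Hence at most $s-k$ proper members have size at least $k$. The $j$th largest
proper member of size at least two therefore has size at most $s-j$, and the
sizes add up to at most $2+3+\cdots+(s-1)=s(s-1)/2-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:single}]
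Fix an internal edge $e$, with sides $S$ and $S^c$ of sizes $s$ and $n-s$. For
every other internal edge, take the side that lies away from $e$. These sides
form a laminar family of proper subsets of $S$ and a laminar family of proper
subsets of $S^c$.

If $s_e\geq k\geq2$, Lemma~\ref{lem:laminar} shows that at most
$(s-k)+(n-s-k)$ other edges have both sides of size at least $k$. Thus
\begin{equation}\label{eq:majorisation}
 \#\{e:s_e\geq k\}\leq n-2k+1\qquad(2\leq k\leq n/2).
\end{equation}
Caterpillars attain equality for every $k$. Conversely, equality for every $k$
forces $T$ to be binary, and for $n\geq6$ it forces exactly two clades of size
two. In either case $T$ is a caterpillar. Consequently, if $\psi$ is positive
and strictly increasing on $[2,n/2]$, then $\sum_e\psi(s_e)$ is maximised
exactly by caterpillars. This proves~(i).

For $i\in S$ and $j\in S^c$, the number $x(i,j)$ is one more than the number of
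members of the two families that contain $i$ or $j$. By
Lemma~\ref{lem:laminar},
\begin{align*}
 c_T(S)&\leq s(n-s)+(n-s)\Bigl\{\frac{s(s-1)}2-1\Bigr\}
 +s\Bigl\{\frac{(n-s)(n-s-1)}2-1\Bigr\}\\
 &=\frac n2\,s(n-s)-n,
\end{align*}
with equality for every edge of a caterpillar. Since $Q=\sum_ec_T(S_e)$, this
gives~(ii). The function $\psi(s)=ns(n-s)/2-n$ is positive and strictly
increasing on $[2,n/2]$, and $nW_n/2-n(n-3)=Q_n$. This gives~(iii).

Finally, $Q$ is the sum, over ordered pairs $(e,f)$ of internal edges, of the
number of leaf pairs separated by both. That number is $s_es_f$ if the clades
are disjoint. If $S_e\subseteq S_f$, it is $s_e(n-s_f)=s_es_f+s_e(n-2s_f)$.
Therefore
\[
 Q=U^2+\sum_f(n-2s_f)\Bigl(s_f+2\sum_{e:\,S_e\subsetneq S_f}s_e\Bigr)
 \leq U^2+\sum_f(n-2s_f)(s_f^2-2),
\]
again by Lemma~\ref{lem:laminar}. This is~(iv).
\end{proof}

\section{Pairs of trees: the comparison inequality and its threshold}
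\label{sec:pairs}

With maxima taken over integers $2\leq s\leq n/2$, put
\[
 \kappa=\max_sb(s),\qquad
 \theta=\max_s\Bigl\{b(s)+\frac{4sZ_n}{n^2}\Bigr\}.
\]
Given $T$ and $T'$, assign to each clade $S$ of $T'$, of size $s$, the
\emph{charge}
\begin{equation}\label{eq:charge}
 \gamma(S)=2c_T(S)-s\{U'+b(s)\}.
\end{equation}

\begin{proposition}[comparison inequality]\label{prop:comparison}
Suppose that $U'\leq U$. Then
\begin{equation}\label{eq:charges}
 \Delta(T,T')\leq Q-\sum_f\gamma(S'_f),
 \qquad \gamma(S'_f)\geq s'_f(U-\theta).
\end{equation}
In particular,
\begin{equation}\label{eq:comparison}
 \boxed{\qquad \Delta(T,T')\leq Q-U'(U-\theta).\qquad}
\end{equation}
If $U\leq\theta$, then $\Delta(T,T')\leq\theta(\theta+\kappa)$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:single}(iv), applied to $T'$, reads
$Q'\leq\sum_fs'_f\{U'+b(s'_f)\}$. Substitution in \eqref{eq:expand} gives the
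first inequality in \eqref{eq:charges}. By \eqref{eq:cut-lower} and
$Z\leq Z_n$, a clade of size $s$ has charge at least
\[
 s\Bigl\{2U-U'-b(s)-\frac{4sZ_n}{n^2}\Bigr\}\geq s(U-\theta).
\]
Summing over the clades gives \eqref{eq:comparison}. If $U\leq\theta$, then
$Q\leq U^2+\kappa U$ and $U'\leq U$ give
\[
 \Delta(T,T')\leq U^2+\kappa U+U(\theta-U)=U(\theta+\kappa)
 \leq\theta(\theta+\kappa).\qedhere
\]
\end{proof}

It remains to check that pairs below the threshold cannot be extremal.

\begin{lemma}[size of the threshold]\label{lem:threshold}
For $n\geq8$ we have $\kappa\leq n^2/8-2$ and $\theta\leq2n^2/9-1$. Moreover,
$\theta(\theta+\kappa)<Q_n$ for every $n\geq5$, while
$\theta(\theta+\kappa)=Q_4$ for $n=4$.
\end{lemma}

\begin{proof}
Write $b(s)=ns-2s^2+4-2n/s$. The tangents of the convex function $2n/s$ at
$s=n/4$ and at $s=n/3$ give
\[
 \frac{2n}s\geq16-\frac{32s}n,\qquad \frac{2n}s\geq12-\frac{18s}n .
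\]
By \eqref{eq:caterpillar}, $4Z_n/n^2\leq n/3+2/(3n)$. Maximising the resulting
quadratics over all real $s$ yields
\begin{align*}
 \kappa&\leq\frac18\Bigl(n+\frac{32}n\Bigr)^2-12
        =\frac{n^2}8-4+\frac{128}{n^2},\\
 \theta&\leq\frac18\Bigl(\frac{4n}3+\frac{56}{3n}\Bigr)^2-8
        =\frac{2n^2}9-\frac{16}9+\frac{392}{9n^2}.
\end{align*}
For $n\geq8$ these imply the first two assertions, and hence
\[
 Q_n-\theta(\theta+\kappa)
 \geq Q_n-\Bigl(\frac{2n^2}9-1\Bigr)\Bigl(\frac{25n^2}{72}-3\Bigr)
 =\frac{n^4}{162}-\frac{77n^2}{72}+4n-3 .
\]
The right side exceeds $1$, $18$ and $44$ at $n=11$, $12$ and $13$,
respectively. It is positive for $n\geq14$, since then $n^2/162>77/72$.

For $5\leq n\leq10$ each maximum is over at most four values of $s$. Rounding
upwards, we obtain
\[
\begin{array}{c|cccccc}
 n&5&6&7&8&9&10\\ \hline
 Z_n&8&17&26&42&58&83\\
 \kappa\leq&1&2&3&4.7&7&9.4\\
 \theta\leq&3.6&5.8&8.8&12.6&15.6&20.3\\
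 \theta(\theta+\kappa)\leq&17&46&104&218&353&603\\
 Q_n&20&57&126&240&414&665
\end{array}
\]
For $n=4$ we have $\kappa=0$, $\theta=2$ and $Q_4=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By symmetry, assume that $U'\leq U$. If $U\leq\theta$, then
Proposition~\ref{prop:comparison} and Lemma~\ref{lem:threshold} give
$\Delta\leq Q_n$, strictly when $n\geq5$.

If $U>\theta$, then \eqref{eq:comparison} and
Proposition~\ref{prop:single}(iii) give $\Delta\leq Q\leq Q_n$. Equality
requires $U'=0$ and $Q=Q_n$, so $T'$ is the star and $T$ is a caterpillar.
Conversely, such a pair has $x'=0$, and hence $\Delta=Q_n$.
\end{proof}

\section{Passage to binary trees, sharpness, and extremal pairs}
\label{sec:binary}

Two further tools are needed. The first bounds the total weight of the clades of
a binary tree from below. The second converts a binary tree into a caterpillar
while controlling the change in its path lengths.

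\subsection{An entropy inequality and a regrafting lemma}

Let $\rho$ be a probability vector on $[n]$ with $0<\rho_i\leq1/20$, and write
$\rho(S)=\sum_{i\in S}\rho_i$ and $H(\rho)=-\sum_i\rho_i\log_2\rho_i$. Call a
clade or a single leaf \emph{light} if its weight is at most $1/20$, and
\emph{heavy} otherwise. The next lemma is a quadratically corrected form of
Shannon's lower bound for the mean length of a prefix code.

\begin{lemma}[corrected entropy bound]\label{lem:entropy}
If a binary tree has $N$ heavy clades, then
\[
 \sum_{S\ \mathrm{a\ light\ clade}}\rho(S)\{1-12\rho(S)\}
 \geq H(\rho)-\log_2(N+3)-2 .
\]
\end{lemma}

\begin{proof}
Put $\varphi(t)=t\log_2t-24t^2$, and let $h$ be the binary entropy function in
bits. For $0<t\leq1/20$ and $0<p<1$,
\[
 \varphi(t)-\varphi(pt)-\varphi((1-p)t)
 =t\bigl\{h(p)-12t+48t(p-\tfrac12)^2\bigr\}\leq t(1-12t).
\]
The inequality holds because $h(p)\leq1-(2/\ln2)(p-\tfrac12)^2$, by Pinsker's
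inequality, and $48t\leq2.4<2/\ln2$.

Every light clade has two children, each a light clade or a leaf. Apply the
last display to each light clade and add. The result telescopes, so the sum in
the lemma is at least
\[
 \sum_P\varphi(\rho(P))-\sum_i\varphi(\rho_i),
\]
where $P$ ranges over the maximal light sets. These sets partition $[n]$. There
are $N+3$ of them, because the root has three children and each heavy clade has
two. Hence the first sum is at least $-\log_2(N+3)-24/20$. Finally,
$-\sum_i\varphi(\rho_i)\geq H(\rho)$.
\end{proof}

\begin{lemma}[regrafting]\label{lem:regraft}
Let $T$ be a binary tree that is not a caterpillar. Then $W<W_n$, and there is a
caterpillar $C$ on $[n]$ with
\[
 \sum_{i<j}|d_C(i,j)-d_T(i,j)|\leq16\,(W_n-W).
\]
\end{lemma}

\begin{proof}
Call an internal vertex a \emph{fork} if it is adjacent to no leaf. The binary
trees without forks are the caterpillars. Choose a fork $v$ with two fork-free
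branches; a fork farthest from a fixed leaf will do. Let these branches have $p$
and $q$ leaves, where $2\leq p\leq q$, and let the third have $k=n-p-q\geq2$
leaves.

Detach the third branch and suppress $v$. Then reattach that branch to a new
vertex on the pendant edge of a leaf at the far end of the $p$-branch. This
removes one fork and creates none.

The two fork-free branches contained internal edges cutting off
$2,\ldots,p$ and $2,\ldots,q$ leaves. These are replaced by edges cutting off
$2,\ldots,p+q-1$ leaves. Thus $W$ increases by
\[
 \sum_{j=2}^p\{(j+q-1)(n-j-q+1)-j(n-j)\}=(p-1)(q-1)(k-1).
\]

Distances within the third branch are unchanged. Among the other $p+q$ leaves, a
distance changes only if its path meets the old or the new point of attachment,
and then by at most one. There are at most $pq+p+q$ such pairs. Every remaining
distance changes by at most $p-1$. The total absolute change is therefore at
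most
\[
 pq+p+q+k(p+q)(p-1)\leq16\,(p-1)(q-1)(k-1).
\]
Repeat the operation until no fork remains, and add the bounds.
\end{proof}

\subsection{Completion and sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
\noindent\emph{The lower bound.}
Take a balanced rooted binary tree and suppress its root. All its path lengths
are at most $2\lceil\log_2n\rceil$. Pairing it with a caterpillar, and using
\eqref{eq:expand} and $W_n\leq n^3/6$, gives
\begin{equation}\label{eq:lower}
 M_n\geq Q_n-4W_n\lceil\log_2n\rceil
 \geq\frac{n^4}{12}-\frac23n^3\log_2n-O(n^3).
\end{equation}

\medskip
\noindent\emph{The shape of an extremal pair.}
Let $n$ be large, and let $(T,T')$ attain $M_n$, with $U'\leq U$. By
Lemma~\ref{lem:threshold}, $\theta(\theta+\kappa)\leq25n^4/324$, which is less
than $M_n$. Proposition~\ref{prop:comparison} therefore gives $U>\theta$ and
$Q\geq M_n$.

Now $Q\leq U^2+n^2U/8$ and $0.23^2+0.23/8<1/12$. It follows that
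\begin{equation}\label{eq:U-large}
 U\geq0.23\,n^2,\qquad U-\theta\geq\frac{n^2}{150}.
\end{equation}
From \eqref{eq:comparison}, \eqref{eq:lower} and
Proposition~\ref{prop:single}(ii), we then obtain
\begin{equation}\label{eq:shape}
 U'\leq\frac{150(Q_n-M_n)}{n^2}=O(n\log n),\qquad
 W\geq\frac{2M_n}n\geq\frac{n^3}6-O(n^2\log n).
\end{equation}

\medskip
\noindent\emph{The upper bound.}
Put $\rho_i=r_i/(2W)$. For large $n$ we have $0.3n^3\leq2W\leq n^3/3$, so
\eqref{eq:rows} and \eqref{eq:U-large} give
\[
 \frac1{2n}\leq\rho_i\leq\frac4n,\qquad H(\rho)\geq\log_2n-2 .
\]
Classify the clades of $T'$ as light or heavy with respect to $\rho$, and let
$N$ be the number of heavy ones.

A clade $S$ of size $s$ satisfies $s\leq2n\rho(S)$ and $sb(s)\leq ns^2$. The
first inequality in \eqref{eq:cut-lower} therefore gives
\begin{align*}
 \gamma(S)&\geq4W\rho(S)\{1-4\rho(S)\}-4n^3\rho(S)^2-sU'\\
 &\geq4W\rho(S)\{1-12\rho(S)\}-sU',
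\end{align*}
where the second step uses $4W\geq0.6n^3$. We apply this bound to the light
clades.

A heavy clade has $s\geq n/80$. By \eqref{eq:charges} and \eqref{eq:U-large},
its charge is at least $n^3/12000$. Lemma~\ref{lem:entropy} now yields
\[
 \sum_f\gamma(S'_f)\geq4W\{\log_2n-\log_2(N+3)-4\}-(U')^2+\frac{Nn^3}{12000}.
\]
Here $4W\leq n^3$, and $N/12000-\log_2(N+3)$ is bounded below by an absolute
constant. Together with \eqref{eq:shape}, this gives
\[
 \sum_f\gamma(S'_f)\geq\frac23n^3\log_2n-O(n^3).
\]
Since $M_n\leq Q_n-\sum_f\gamma(S'_f)$, the bound \eqref{eq:lower} is sharp up
to $O(n^3)$. Taking square roots completes the proof of~(i).

\medskip
\noindent\emph{Extremal pairs.}
The mean path length of $T'$ is $2+W'/\binom n2$. This is $O(\log n)$, by
\eqref{eq:shape} and $W'\leq nU'$.

Let $L$ be the largest number of clades of $T'$ that contain a common leaf.
Those clades have distinct sizes, so $L^2/2\leq U'$ and
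$L=O(\sqrt{n\log n})$. Also $x'(i,j)\leq2L$ for all $i,j$.

Suppose that $T$ is not a caterpillar, and take $C$ from
Lemma~\ref{lem:regraft}. Since $T$ has $n-3$ internal edges,
Proposition~\ref{prop:single}(ii) gives $Q_n-Q\geq(n/2)(W_n-W)$. Hence
\begin{align*}
 \Delta(C,T')-\Delta(T,T')
 &=Q_n-Q-2\sum_{i<j}\{d_C(i,j)-d_T(i,j)\}\,x'(i,j)\\
 &\geq\Bigl(\frac n2-64L\Bigr)(W_n-W).
\end{align*}
For large $n$ the right side is positive, which contradicts extremality. This
proves~(ii).
\end{proof}

\section{Further consequences and comparison}

\subsection{Rooted trees and branch lengths}

Suppressing the root of a rooted binary tree changes each leaf-to-leaf path
length by at most one, and every unrooted binary tree arises in this way. The
operation changes $\Delta$ by $O(n^3)$. Theorem~\ref{thm:binary}(i) therefore
also holds for rooted binary trees, the setting of \citet{MR}.

Theorem~\ref{thm:exact} extends to weighted trees. Let the internal edges have
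arbitrary lengths in $[0,1]$, and let each leaf have the same pendant length in
both trees. For fixed shapes, $\Delta$ is a convex function of the internal
lengths, so its maximum is attained when every length is $0$ or $1$. Contracting
the edges of length zero reduces this case to Theorem~\ref{thm:exact}. The
largest value is again $Q_n$.

\subsection{Comparison with random trees}

By the mean computed in \citet{SP}, the root mean square distance between two
random binary trees has order $n^{3/2}$, whereas the diameter has order $n^2$.
Dividing the path-difference distance by its diameter therefore sends unrelated
trees to values of order $n^{-1/2}$. For the quartet distance the same ratio
tends to one \citep{Pachter}. The two rescaled distances should not be read on a
common scale.

\subsection{Outlook}

The term of order $n^3$ in $M_n$ remains undetermined. By
Theorem~\ref{thm:binary}(ii), finding it is an optimisation over a single binary
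tree, measured against a fixed caterpillar. It is also natural to ask whether
the caterpillar and the star are extremal when the Euclidean norm is replaced by
another $\ell_p$ norm. The proof above uses the inner product and does not
answer that question.

\end{document}
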